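\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral moments of the real Ginibre ensemble by telescoping]{Spectral moments of the real Ginibre ensemble\\ by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60B20; Secondary 33C20}
\keywords{Real Ginibre ensemble, real eigenvalues, spectral moments, recurrence relation, asymptotic expansions}

\begin{abstract}
Byun and Forrester obtained a large $N$ expansion and a ${}_3F_2$ evaluation for the moments of the real eigenvalues of an $N\times N$ real Ginibre matrix. Both are deduced here from one elementary identity. It is a first order recurrence in $N$, with step two, for the difference between a moment and the sum of the first $K$ terms of the ${}_3F_2$ series. Letting $N\to\infty$ gives the expansion, and letting $K\to\infty$ gives the evaluation. All moments are treated at once, and every coefficient of the expansion is obtained in closed form.
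\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Spectral moments of the classical random matrix ensembles are often studied through recurrences in the order of the moment. The model examples are those of Harer and Zagier \cite{HZ86} for the GUE and of Ledoux \cite{Le09} for the GOE. For the real Ginibre ensemble (GinOE) only a random number of the eigenvalues are real, and already the moment of order zero is non-trivial. It was computed, and expanded for large matrix size $N$, by Edelman, Kostlan and Shub \cite{EKS94}. An expansion to all orders, in the more general elliptic case with $N$ even, is given in \cite[Prop.~2.2]{BKLL23}. Byun \cite{By24} found a three term recurrence in $p$ for the moments of order $2p$ of the real eigenvalues.

Byun and Forrester \cite{BF24} then proved two theorems about these moments: a large $N$ expansion, and an evaluation in terms of a ${}_3F_2$ function. They obtain the evaluation from a generating function for the densities. Their proof of the expansion has three parts.
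\begin{itemize}
\item For $p=0$, a large parameter expansion of ${}_2F_1$ is applied to a formula of \cite{EKS94}.
\item For $p=1$, the ${}_3F_2$ series is reduced to two ${}_2F_1$ functions. Each is passed twice through a connection formula before the same expansion is applied.
\item For $p\ge2$, the three term recurrence is used, and this in turn comes from a higher order differential equation.
\end{itemize}

The purpose of this note is to show that the problem becomes elementary if one keeps $p$ fixed and varies $N$. A single recurrence, proved by two integrations by parts and a quadratic identity, gives both theorems for all $p$. No transformation or asymptotic theory of hypergeometric functions is needed, and neither is the differential equation or the generating function for the densities.

\subsection{Some known results}
Let $G$ be an $N\times N$ matrix with independent standard real Gaussian entries. Our starting point, as in \cite{BF24}, is the mean density of its real eigenvalues \cite[\S4]{EKS94}. For $N\ge2$ it is
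\begin{equation}\label{density}
\rho_N^{\rm r}(x)=\frac1{\sqrt{2\pi}}\Big(\frac{\Gamma(N-1,x^2)}{(N-2)!}+|x|^{N-1}e^{-x^2/2}u_N(|x|)\Big),
\end{equation}
where
\[
\Gamma(a,z):=\int_z^\infty v^{a-1}e^{-v}\,dv,\qquad
u_N(x):=\frac1{(N-2)!}\int_0^x y^{N-2}e^{-y^2/2}\,dy .
\]
We set $u_1:=1$ and $1/(-1)!:=0$, so that \eqref{density} also holds for $N=1$.

Throughout, $p$ is a fixed complex number with $\re p>-\frac12$, and
\begin{equation}\label{defs}
\nu:=p+\tfrac12,\qquad
M_{2p,N}^{\rm r}:=\int_\R|x|^{2p}\rho_N^{\rm r}(x)\,dx,\qquad
T(N):=2^p\,\frac{\Gamma(p+N/2)}{\Gamma(N/2)} .
\end{equation}
For a positive integer $p$, let $M_{2p,N}^{\rm c}$ be the expected sum of the $2p$-th powers of the non-real eigenvalues. It is known from \cite{FR09,SK09} that
\begin{equation}\label{trace}
M_{2p,N}^{\rm r}+M_{2p,N}^{\rm c}=\E\Tr G^{2p}=T(N).
\end{equation}
We use this only to transfer a formula from $M^{\rm r}_{2p,N}$ to $M^{\rm c}_{2p,N}$.

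We also need the classical expansion of a ratio of gamma functions \cite{TE51}, \cite[\S5.11(iii)]{NIST}. Write $(a)_j=a(a+1)\cdots(a+j-1)$, and let $[t^j]$ extract the coefficient of $t^j$ in a Taylor series at $0$. For fixed complex $a,b$, as $N\to\infty$,
\[
\frac{\Gamma(N+a)}{\Gamma(N+b)}\sim\sum_{j\ge0}(-1)^j(b-a)_j\,N^{a-b-j}\,[t^j]\,e^{at}\Big(\frac t{e^t-1}\Big)^{a-b+1}.
\]
Taking $a=\alpha-1$, $b=-1$ and replacing $t$ by $-t$ gives
\begin{equation}\label{TE}
\frac{\Gamma(N-1+\alpha)}{\Gamma(N-1)}\sim\sum_{j\ge0}(-\alpha)_j\,N^{\alpha-j}\,[t^j]\,e^{2t}\Big(\frac t{e^t-1}\Big)^{\alpha+1}.
\end{equation}

\subsection{New results}
The first theorem contains \cite[Thm.~1.1]{BF24}. That result concerns integer $p$, and gives general formulas for the coefficients when $p=0,1$. The formulas for the other $p$, and the extension to complex $p$, come out of the present proof with no extra work.

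\begin{thm}\label{Thm_large}
Let $\re p>-\frac12$ and let $m$ be a positive integer. As $N\to\infty$,
\begin{equation}\label{expansion}
N^{-p}M_{2p,N}^{\rm r}=\sqrt{\frac{2N}\pi}\bigg(\frac1{2p+1}+\sum_{l=1}^{m-1}\frac{b_{l,p}}{N^l}+{\rm O}(N^{-m})\bigg)+\frac{T(N)}{2N^p},
\end{equation}
where $b_{l,p}=\dfrac{(-\nu)_l}{2\nu}\,[t^l]\,\Phi_p(t)$ and
\begin{equation}\label{Phi}
\Phi_p(t):=e^{2t}\Big(\frac t{e^t-1}\Big)^{\nu+1}\sum_{k=0}^\infty\frac{(\nu)_k}{(\frac12)_k}\Big(\frac{1-e^t}2\Big)^k .
\end{equation}
If $p$ is a non-negative integer, the last term of \eqref{expansion} is a terminating series,
\begin{equation}\label{terminating}
\frac{T(N)}{2N^p}=\frac12\prod_{j=1}^{p-1}\Big(1+\frac{2j}N\Big)=:\frac12+\sum_{l=1}^{p-1}\frac{c_{l,p}}{N^l}.
\end{equation}
For $p=0$ and $p=1$ the coefficients $a_l:=b_{l,0}$ and $b_l:=b_{l,1}$ are
\begin{align}
a_l&=-\frac{\Gamma(l-\frac12)}{\sqrt\pi}\,[t^l]\Big(\frac{e^t-1}t\Big)^{-3/2}\frac{e^{2t}}{e^t+1},\label{al}\\
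b_l&=-\frac{\Gamma(l-\frac32)}{2\sqrt\pi}\,[t^l]\Big(\frac{e^t-1}t\Big)^{-5/2}\frac{e^{2t}(e^t-3)}{(e^t+1)^2}.\label{bl}
\end{align}
In particular $(b_1,b_2,b_3,b_4)=\big(\frac38,-\frac{43}{384},\frac{29}{1024},\frac{1859}{98304}\big)$.
\end{thm}

The second theorem is \cite[Thm.~1.2 and Prop.~1.3]{BF24}.

\begin{thm}\label{Thm_exact}
For $N\ge1$ and $\re p>-\frac12$ put
\begin{equation}\label{S}
S(N):=\sqrt{\frac2\pi}\,\frac{\Gamma(N+p-\frac12)}{(2p+1)(N-2)!}\;
{}_3F_2\bigg(\genfrac{}{}{0pt}{}{1,\,-\frac12-p,\,\frac12+p}{\frac12,\,\frac32-N-p}\,\bigg|\,\frac12\bigg),
\end{equation}
understood as a limit in $p$ when $p+\frac12$ is an integer. Then
\begin{equation}\label{exact}
M_{2p,N}^{\rm r}=S(N)+T(N)\,\mathbf 1_{\{N\ \mathrm{odd}\}}.
\end{equation}
If $p$ is a positive integer, then also $M_{2p,N}^{\rm c}=-S(N)+T(N)\,\mathbf 1_{\{N\ \mathrm{even}\}}$.
\end{thm}

Both theorems come from truncating the series \eqref{S}. As we shall see, its terms are
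\begin{equation}\label{sk}
s_k(N):=\frac{\Gamma(\nu+k)}{\sqrt{2\pi}\,(2k-1)!!}\,\frac{(\nu-k+1)_{N-2}}{(N-2)!}\quad(N\ge2),\qquad s_k(1):=0,
\end{equation}
where $k\ge0$ and $(-1)!!=1$. Denote the remainder after $K$ terms by
\[
R_K(N):=M_{2p,N}^{\rm r}-\sum_{k=0}^{K-1}s_k(N).
\]

\begin{prop}\label{Prop_rec}
For all $N\ge1$ and $K\ge0$,
\begin{equation}\label{rec}
N R_K(N+2)-(N+2p)R_K(N)=-(2K-1)\,s_K(N+1).
\end{equation}
\end{prop}

For $p=K=0$ this is the recurrence behind the finite sums for the expected number of real eigenvalues in \cite[Cor.~5.3]{EKS94}. The terms $s_k(N)$ were found in \cite{BF24}. Verifying a sum by showing that a recurrence operator makes it telescope is the idea of creative telescoping \cite{Ze91}. What we add is the identity \eqref{rec}, and the observation that its two limits give the two theorems.

Section~\ref{S2} contains the proofs, that of Proposition~\ref{Prop_rec} being independent of the other two. Section~\ref{S3}, which is not needed for them, recovers the three term recurrence in $p$.

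\section{Proofs}\label{S2}

We first record three formulas. Since $(2k-1)!!=2^k(\frac12)_k$ and $\Gamma(\nu+1)/\Gamma(\nu-k+1)=(-1)^k(-\nu)_k$, we have
\begin{equation}\label{sk2}
s_k(N)=\frac1{\sqrt{2\pi}\,\nu}\,\frac{(\nu)_k(-\nu)_k}{(-2)^k(\frac12)_k}\,\frac{\Gamma(N-1+\nu-k)}{\Gamma(N-1)}
\qquad(\nu\notin\mathbb Z\ \text{ or }\ N>k).
\end{equation}
Next, interchanging the integrations gives $2\int_0^\infty x^{2p}\,\Gamma(N-1,x^2)\,dx=\Gamma(N-1+\nu)/\nu$. So the first term of \eqref{density} contributes exactly $s_0(N)$ to the moment, and
\begin{equation}\label{R1}
R_1(N)=\sqrt{\frac2\pi}\int_0^\infty x^{N+2p-1}e^{-x^2/2}u_N(x)\,dx .
\end{equation}
Finally, $T(N)\neq0$ and $NT(N+2)=(N+2p)T(N)$. Hence \eqref{rec} is equivalent to
\begin{equation}\label{rec2}
\frac{R_K(N+2)}{T(N+2)}-\frac{R_K(N)}{T(N)}=-\frac{(2K-1)\,s_K(N+1)}{N\,T(N+2)} .
\end{equation}

\subsection{Proof of Theorem \ref{Thm_large}}
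Here we fix $K=m$ and let $N\to\infty$.

For $N\ge2$, let $X$ and $Y$ be independent chi-squared variables with $N$ and $N-1$ degrees of freedom. By the duplication formula, $(\sqrt X,\sqrt Y)$ has density
\[
\sqrt{\frac2\pi}\,\frac{x^{N-1}y^{N-2}}{(N-2)!}\,e^{-(x^2+y^2)/2},\qquad x,y>0 .
\]
Therefore \eqref{R1} and \eqref{defs} say that
\[
R_1(N)=\E\big[X^p\,\mathbf 1_{\{Y<X\}}\big],\qquad T(N)=\E X^p .
\]
For each fixed complex $q$ we have $\E(X/N)^q=(2/N)^q\,\Gamma(q+N/2)/\Gamma(N/2)\to1$. Taking $q=p$ and $q=2\re p$ shows that $(X/N)^p\to1$ in $L^2$. Also $\mathbb P(Y<X)\to\frac12$ by the central limit theorem. Thus $N^{-p}T(N)\to1$ and $N^{-p}R_1(N)\to\frac12$.

By \eqref{sk2}, $s_k(N)/T(N)={\rm O}(N^{1/2-k})$ for each fixed $k$. It follows that $R_m(N)/T(N)\to\frac12$, and that the right side of \eqref{rec2} with $K=m$ is ${\rm O}(N^{-m-1/2})$. Summing \eqref{rec2} over $N,N+2,N+4,\dots$ gives $R_m(N)/T(N)=\frac12+{\rm O}(N^{1/2-m})$. In other words,
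\begin{equation}\label{asymp}
M_{2p,N}^{\rm r}=\frac{T(N)}2+\sum_{k=0}^{m-1}s_k(N)+{\rm O}(N^{\re\nu-m}).
\end{equation}

It remains to write this finite sum in powers of $N$. Insert \eqref{TE} with $\alpha=\nu-k$ and $j=l-k$ into \eqref{sk2}, and use $(-\nu)_k(k-\nu)_{l-k}=(-\nu)_l$. The coefficient of $N^{\nu-l}$ in the expansion of $s_k(N)$ is then
\[
\frac{(-\nu)_l}{\sqrt{2\pi}\,\nu}\,[t^l]\;e^{2t}\Big(\frac t{e^t-1}\Big)^{\nu+1}\frac{(\nu)_k}{(\frac12)_k}\Big(\frac{1-e^t}2\Big)^k .
\]
This vanishes for $k>l$. So for $l<m$ its sum over $k<m$ is $\sqrt{2/\pi}\,b_{l,p}$, with $b_{0,p}=1/(2p+1)$. This proves \eqref{expansion}.

For integer $p\ge0$ we have $T(N)=\prod_{j=0}^{p-1}(N+2j)$, which is \eqref{terminating}. With $w=(1-e^t)/2$, the sum in \eqref{Phi} equals
\[
\sum_{k\ge0}w^k=\frac2{e^t+1}\quad(p=0),\qquad\quad
\sum_{k\ge0}(2k+1)w^k=\frac{2(3-e^t)}{(e^t+1)^2}\quad(p=1).
\]
Together with $\Gamma(-\frac12)=-2\sqrt\pi$ and $\Gamma(-\frac32)=\frac43\sqrt\pi$, this gives \eqref{al} and \eqref{bl}. The values of $b_1,\dots,b_4$ follow from
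\[
\Phi_1(t)=1-\tfrac34t-\tfrac{43}{96}t^2+\tfrac{29}{128}t^3+\tfrac{1859}{18432}t^4+{\rm O}(t^5).
\]
\hfill$\square$

\subsection{Proof of Theorem \ref{Thm_exact}}
Here we fix $N$ and let $K\to\infty$.

The second factor in \eqref{sk} is a polynomial in $k$. Hence $s_k(N)={\rm O}(k^C2^{-k})$ for some $C$, locally uniformly in $p$, and $\sum_ks_k(N)$ converges to a continuous function of $p$. This function is $S(N)$. Indeed, for $\nu\notin\mathbb Z$ we may substitute
\[
\Gamma(N-1+\nu-k)=\frac{(-1)^k\,\Gamma(N-1+\nu)}{(2-N-\nu)_k}
\]
in \eqref{sk2}, which gives the $k$-th term of \eqref{S}.

Letting $K\to\infty$ in \eqref{rec2} now shows that $(M_{2p,N}^{\rm r}-S(N))/T(N)$ depends only on the parity of $N$. For $N=1$ the ratio is $1$, because $S(1)=0$ and $T(1)$ is the $2p$-th absolute moment of a standard Gaussian. For $N=2$ we use the error function series, as is done in \cite{BF24}:
\[
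u_2(x)=e^{-x^2/2}\sum_{k\ge1}\frac{x^{2k-1}}{(2k-1)!!},\qquad\text{so that}\qquad
\rho_2^{\rm r}(x)=\frac{e^{-x^2}}{\sqrt{2\pi}}\sum_{k\ge0}\frac{x^{2k}}{(2k-1)!!}.
\]
Termwise integration, which is justified by absolute convergence, gives $M_{2p,2}^{\rm r}=\sum_ks_k(2)$. So the ratio is $0$ for $N=2$, and \eqref{exact} is proved. The formula for $M_{2p,N}^{\rm c}$ follows from \eqref{trace}.
\hfill$\square$

\subsection{Proof of Proposition \ref{Prop_rec}}
Consider first $K=1$. For all $N\ge1$ and $x>0$,
\[
u_N'(x)=\frac{x^{N-2}e^{-x^2/2}}{(N-2)!},\qquad
Nu_{N+2}(x)=u_N(x)-\frac{x^{N-1}e^{-x^2/2}}{(N-1)!},
\]
the second by integration by parts. Substituting the second formula in \eqref{R1} gives
\[
NR_1(N+2)=\sqrt{\frac2\pi}\int_0^\infty x^{N+2p+1}e^{-x^2/2}u_N(x)\,dx-\frac{\Gamma(N+\nu)}{\sqrt{2\pi}\,(N-1)!}.
\]
Integrate by parts again, using $xe^{-x^2/2}=-(e^{-x^2/2})'$. There is no boundary term since $\re(N+2p)>0$, and so
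\begin{equation}\label{parts}
\sqrt{\frac2\pi}\int_0^\infty x^{N+2p+1}e^{-x^2/2}u_N(x)\,dx=(N+2p)R_1(N)+\frac{\Gamma(N-1+\nu)}{\sqrt{2\pi}\,(N-2)!}.
\end{equation}
Combining the last two equations,
\[
NR_1(N+2)-(N+2p)R_1(N)=-\frac{\nu\,\Gamma(N-1+\nu)}{\sqrt{2\pi}\,(N-1)!}=-s_1(N+1),
\]
which is \eqref{rec} for $K=1$.

Since $R_{k+1}=R_k-s_k$, the cases $K=k$ and $K=k+1$ of \eqref{rec} are equivalent once we know that
\begin{equation}\label{tele}
Ns_k(N+2)+(2k-1)s_k(N+1)=(N+2p)s_k(N)+(2k+1)s_{k+1}(N+1).
\end{equation}
By continuity we may assume $\nu\notin\mathbb Z$. Put $n=N-1$ and divide \eqref{tele} by
\[
\frac{\Gamma(\nu+k)}{\sqrt{2\pi}\,(2k-1)!!}\,\frac{\Gamma(n+\nu-k)}{\Gamma(\nu-k+1)\,n!}.
\]
By \eqref{sk} it becomes, term by term,
\[
(n+\nu-k)(n+\nu-k+1)+(2k-1)(n+\nu-k)=(n+2\nu)n+(\nu+k)(\nu-k).
\]
Both sides equal $(n+\nu)^2-k^2$.
\hfill$\square$

\section{Link with the recurrence in $p$}\label{S3}

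The left side of \eqref{parts} is $R_1(N)$ with $p$ replaced by $p+1$. Substituting $R_1(N)=M_{2p,N}^{\rm r}-s_0(N)$ on both sides gives a first order recurrence in $p$,
\[
M_{2p+2,N}^{\rm r}-(N+2p)M_{2p,N}^{\rm r}=h_p,\qquad
h_p:=-\frac{4\,\Gamma(N+p+\frac12)}{\sqrt{2\pi}\,(2p+1)(2p+3)\,(N-2)!}.
\]
For $\re p>\frac32$ we have $2(2p+1)h_{p-1}=(2p-3)(2p+2N-3)h_{p-2}$. Written in terms of the moments, this is
\begin{align*}
2(2p+1)M_{2p,N}^{\rm r}&=(2p-1)(6p+4N-5)M_{2p-2,N}^{\rm r}\\
&\quad-(2p-3)(2p+N-4)(2p+2N-3)M_{2p-4,N}^{\rm r},
\end{align*}
the three term recurrence of \cite{By24} and \cite[Cor.~1.6]{BF24}. So this recurrence, too, can be obtained without a differential equation.

\end{document}
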